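\documentclass[12pt]{article}
\usepackage{fullpage,amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diff}{diff}

\newcommand{\bs}{\mathit{bs}}
\newcommand{\fbs}{\mathit{fbs}}
\newcommand{\mbs}{\mathit{mbs}}
\newcommand{\fmbs}{\mathit{fmbs}}

\begin{document}

\title{Fractional Block Sensitivity Beyond the Power $3/2$:\\
Nonbinary Alphabets and Monotone Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Fractional block sensitivity is the linear-programming relaxation of block sensitivity. For total functions $\fbs(f) \leq \bs(f)^2$, while the largest known separation, found by Gilmer, Saks and Srinivasan in 2013, is $\fbs(f) = \Omega(\bs(f)^{3/2})$. The same gap, between the exponents $3/2$ and $2$, has stood for the monotone versions of these measures, which Knop, Lovett, McGuire and Yuan introduced in work on the log-rank conjecture.

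We prove that $3/2$ is not the true exponent in two settings. First, over every alphabet with at least three letters there are total functions with a larger separation: the exponent is $17/11$ for three letters and reaches $8/5$ at six. Second, there are total Boolean functions with $\fmbs(f) = \Omega(\mbs(f)^{\varphi})$, where $\varphi = 1.618\ldots$ is the golden ratio. Both constructions are explicit. They are guided by Drucker's method for turning overlapping sensitive blocks into disjoint ones, which we also use to show that functions with small 1-certificates cannot exceed $3/2$. For ordinary block sensitivity over the binary alphabet the question remains open.
\end{abstract}

\section{Introduction}

A packing problem and its fractional relaxation can have very different values. In query complexity the basic packing problem is \emph{block sensitivity}~\cite{Nis}: $\bs(f)$ is the largest number of disjoint sets of positions, each of which can be altered in one fixed input so as to change the value of $f$. Its relaxation, \emph{fractional block sensitivity} $\fbs(f)$, was introduced by Tal~\cite{Tal} and by Gilmer, Saks and Srinivasan~\cite{GSS}, who showed that it agrees up to constant factors with Aaronson's randomized certificate complexity~\cite{Aar}. At a single input the two quantities can be arbitrarily far apart. For a total function, however, a large fractional packing at one input forces a large integral packing somewhere. Nisan's bound on certificate size gives $\fbs(f) \leq \bs(f)^2$, and its proof works over any alphabet.

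How large can the gap be? Gilmer, Saks and Srinivasan~\cite{GSS} gave functions with $\fbs(f) = \Omega(\bs(f)^{3/2})$. Their explicit example, which they credit to Tal, is an OR of copies of the function that recognizes star graphs. Ambainis, Pr\=usis and Vihrovs~\cite{APV} improved the constant factor. To our knowledge no larger exponent has been obtained, over any alphabet.

The same question arises for the \emph{monotone} measures $\mbs$ and $\fmbs$, in which a block may only change 0's to 1's. Knop, Lovett, McGuire and Yuan~\cite{KLMY} proved that $\fmbs(f) = O(\mbs(f)^2)$, as one step toward the log-rank conjecture for AND-functions. Byramji, Jha, Kayal and Mittal~\cite{BJKM} asked whether the relations used in that proof can be improved, and began a table of the exponents relating the monotone measures. The example of~\cite{GSS} has its large fractional packing at the all-zero input, so it gives the exponent $3/2$ here too, and we know of no better one.

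Our starting point is Drucker's lower bound on the block sensitivity of minterm-transitive functions~\cite{Dru}, which builds on work of Sun~\cite{Sun}. Drucker samples certificates at random and deletes some of them to keep their overlaps low. He then edits the input at the overlaps, one bit at a time, until the sensitive blocks come apart. In Section~\ref{smallsec} we carry this argument over to fractional packings. It shows that $\fbs(f) = O(\bs(f)^{3/2})$ whenever the 1-certificates of $f$ have size $O(\bs(f))$, as they do in~\cite{GSS} and~\cite{APV}.

The argument also suggests how to do better. Editing the input at the overlaps is unavoidable, so the overlap of two blocks leaves a trace that a third block could detect. The earlier examples look for such traces by reading a fixed list of positions. We use a test that has large certificates but small block sensitivity, and we arrange that the third block is unable to erase the trace.

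In Section~\ref{alphsec} we do this over any alphabet with at least three letters. We obtain $\fbs(f) = \Omega(\bs(f)^{\alpha})$, with $\alpha = 17/11$ for three letters, $\alpha = 11/7$ for four or five, and $\alpha = 8/5$ for six or more. In Section~\ref{monosec} we do it for the monotone measures of Boolean functions. There the test can itself be built by the same method, and iterating gives $\fmbs(f) = \Omega(\mbs(f)^{\varphi})$ with $\varphi = (1 + \sqrt{5})/2$.

These results settle, in the negative, whether the exponent $3/2$ is optimal in either setting. They do not determine the optimal exponents. Nor do they improve the separation for ordinary block sensitivity of Boolean functions. In particular, writing letters in binary need not preserve block sensitivity, since two blocks that change the same letter may change different bits.

\section{Preliminaries}

Throughout, $\Sigma$ is a finite alphabet containing the letter $0$, all functions are total, and $[n] = \{1, \ldots, n\}$.

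\subsection{Block sensitivity and its relaxation}

Let $f: \Sigma^N \rightarrow \{0, 1\}$ and $x \in \Sigma^N$. A block $B \subseteq [N]$ is \emph{sensitive for $x$} if some $z$ that equals $x$ outside $B$ has $f(z) \neq f(x)$. We call such a $z$ a \emph{witness} for $B$. We write $\bs(f; x)$ for the maximum number of pairwise disjoint sensitive blocks for $x$.

A \emph{fractional packing} gives nonnegative weights to the sensitive blocks for $x$, in such a way that the blocks containing any one position have total weight at most $1$. The largest possible total weight is $\fbs(f; x)$. If this equals $F > 0$, then dividing the weights by $F$ gives a random sensitive block that contains each position with probability at most $1/F$.

We let $\bs(f)$ be the maximum of $\bs(f; x)$ over all $x$, and $\bs_a(f)$ the maximum over $x \in f^{-1}(a)$. The same conventions apply to the other measures.

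\subsection{Monotone blocks}

When $\Sigma = \{0, 1\}$ we identify a string with the set of positions where it equals $1$. A \emph{monotone sensitive block} for $x$ is a set $B$ disjoint from $x$ with $f(x \cup B) \neq f(x)$. Allowing only these blocks in the definitions above gives $\mbs$ and $\fmbs$~\cite{KLMY}.

We will also apply $\mbs$ to functions with more than two output values. Merging output values cannot increase it.

\subsection{Patterns and surrounding inputs}

A \emph{pattern} is a string $p$ over $\Sigma \cup \{*\}$. It is \emph{defined} on the set $\dom(p)$ of positions not holding $*$, and an input \emph{matches} $p$ if it equals $p$ on $\dom(p)$. A \emph{1-certificate} of $f$ is a pattern matched only by inputs in $f^{-1}(1)$. We let $C_1(f)$ be the least $L$ such that every input in $f^{-1}(1)$ matches a 1-certificate with $|\dom(p)| \leq L$. Every sensitive block for such an input meets $\dom(p)$, so $\fbs_1(f) \leq C_1(f)$.

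Say that strings $z^1, \ldots, z^d$ \emph{surround} $y$ if at each position at most one of them differs from $y$. Witnesses for disjoint sensitive blocks for $y$ always surround $y$. The property is inherited by subfamilies, and by restrictions to a subset of the positions.

\begin{lemma}\label{surround}
Suppose $z^1, \ldots, z^d$ surround $y$, and let $i$ be a position.
\begin{enumerate}
\item[(a)] If $d \geq 3$ and $z^1_i \neq z^2_i$, then $z^3_i \in \{z^1_i, z^2_i\}$.
\item[(b)] If $A_1, \ldots, A_d \subseteq \Sigma$ and every letter lies outside at least two of these sets, then $z^j_i \notin A_j$ for some $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), exactly one of $z^1_i, z^2_i$ differs from $y_i$. So the other equals $y_i$, and so does $z^3_i$. In (b), if $z^j_i \in A_j$ for all $j$, then $z^j_i \neq y_i$ for at least two values of $j$, which is not allowed.
\end{proof}

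For the sets $\{0\}, \{0\}, \{1\}, \{1\}$, part (b) is the `balanced 4-set' obstruction used by Sun~\cite{Sun} and Drucker~\cite[Sec.~4]{Dru}. The same obstruction underlies the star function of~\cite{GSS}.

\section{Upper Bounds for Functions with Small 1-Certificates}\label{smallsec}

The following theorem accounts for the exponent in the earlier examples.

\begin{theorem}\label{small}
Every nonconstant $f: \Sigma^N \rightarrow \{0, 1\}$ satisfies $\fbs_0(f) \leq 7\, \bs_0(f) \sqrt{C_1(f)}$. If $\Sigma = \{0, 1\}$, then also $\fmbs_0(f) \leq 7\, \mbs_0(f) \sqrt{C_1(f)}$.
\end{theorem}

The proof adapts that of~\cite[Sec.~3]{Dru}, with a fractional packing in the role of the transitive group. Fix an input $x$. For a pattern $p$, put $\diff(p) = \{i \in \dom(p): p_i \neq x_i\}$. We begin with the deletion step.

\begin{lemma}\label{deletion}
Let $p$ be a random pattern such that $|\dom(p)| \leq L$ always, and $\Pr[i \in \diff(p)] \leq 1/F$ for every position $i$. Let $T$ be a positive integer with $T\sqrt{L} \leq F$. Then there is a list of at least $T/2$ patterns from the support of $p$ with this property: if a position lies in $\diff(\cdot)$ for two members of the list, then no third member is defined there.
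\end{lemma}

\begin{proof}
Draw $T$ independent copies $p^1, \ldots, p^T$ of $p$. Call $j$ \emph{bad} if $\dom(p^j)$ meets $\diff(p^k) \cap \diff(p^l)$ for some distinct $k, l \neq j$. Conditioning on $p^j$ and taking a union bound, we get
$$
\Pr[j \text{ is bad}] \leq L \binom{T-1}{2} \frac{1}{F^2} \leq \frac{1}{2}.
$$
So in some outcome at most $T/2$ indices are bad. Delete those patterns.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{small}]
Write $b = \bs_0(f)$ and $L = C_1(f)$. Suppose that $f(x) = 0$ and $F := \fbs(f; x) > 7b\sqrt{L}$. Take a random sensitive block $B$ containing each position with probability at most $1/F$. Choose a witness for $B$, and a 1-certificate $p$ of size at most $L$ that the witness matches. Then $\diff(p) \subseteq B$, so Lemma~\ref{deletion} with $T = 7b$ gives a list of at least $7b/2$ certificates.

Let $U$ be the set of positions lying in $\diff(\cdot)$ for two members of the list. At each $i \in U$ exactly two members are defined. Let $a_i \neq x_i$ be the letter that the first of them has there.

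Start from $y = x$. As long as there is an $i \in U$ with $y_i \neq a_i$ such that resetting $y_i$ to $a_i$ keeps $f(y) = 0$, make this change. When no change is possible, call the positions $i \in U$ with $y_i \neq a_i$ \emph{stubborn}, as in~\cite{Dru}. Each stubborn position is a sensitive block for $y$, so there are at most $b$ of them. Discard the at most $2b$ members of the list that are defined at a stubborn position. More than $b$ members remain.

For each remaining member $p$, let $D(p) = \{i \in \dom(p): p_i \neq y_i\}$. This block is sensitive for $y$, since $p$ is a 1-certificate. Suppose that the blocks of two remaining members share a position $i$. If $i \notin U$ then $y_i = x_i$, so $i$ lies in $\diff(\cdot)$ for both members, contradicting $i \notin U$. If $i \in U$ then these are the only two members defined at $i$. As $i$ is not stubborn, $y_i = a_i$ agrees with one of them, again a contradiction. Hence the blocks are disjoint, and $\bs(f; y) > b$. This is impossible.

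For the monotone statement, run the same proof with $b = \mbs_0(f)$ and $F = \fmbs(f; x)$, using $x \cup B$ as the witness. (Here $b \geq 1$, because $F > 0$.) Every set $\diff(p)$ now consists of 0's of $x$. So $a_i = 1$ for all $i \in U$, and the stubborn positions are 0's of $y$. Each block $D(p)$ avoids $U$, and therefore lies in $\diff(p) \setminus U$, where $y$ is $0$. Thus all the blocks used are monotone.
\end{proof}

Together with $\fbs_1(f) \leq C_1(f)$, this shows that $\fbs(f) = O(\bs(f)^{3/2})$ whenever $C_1(f) = O(\bs(f))$. The same holds for the monotone measures.

\section{Improved Example over Nonbinary Alphabets}\label{alphsec}

Let $|\Sigma| \geq 3$, with letters $0, 1, 2, \ldots$. We need a list $A_1, \ldots, A_k$ of two-element subsets of $\Sigma$ such that every letter lies outside at least two of them. We use the following lists.
\begin{center}
\begin{tabular}{c|l|c|c}
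$|\Sigma|$ & $A_1, \ldots, A_k$ & $k$ & $\frac{3k-1}{2k-1}$ \\[2pt] \hline
$3$ & $\{0,1\}, \{0,1\}, \{0,2\}, \{0,2\}, \{1,2\}, \{1,2\}$ & $6$ & $17/11$ \\
$4$ or $5$ & $\{0,1\}, \{0,1\}, \{2,3\}, \{2,3\}$ & $4$ & $11/7$ \\
$\geq 6$ & $\{0,1\}, \{2,3\}, \{4,5\}$ & $3$ & $8/5$
\end{tabular}
\end{center}
No such list exists for the binary alphabet. This is the only place where we need a third letter.

\begin{theorem}\label{alph}
Let $|\Sigma| \geq 3$, and take $k$ from the table. For every integer $g > k$ there is a total function $f_g: \Sigma^N \rightarrow \{0, 1\}$ with
$$
\bs(f_g) \leq 4k\, g^{2k-1} \qquad \text{and} \qquad \fbs(f_g) \geq g^{3k-1}/k.
$$
In particular, $\fbs(f_g) = \Omega\big(\bs(f_g)^{(3k-1)/(2k-1)}\big)$.
\end{theorem}

The construction has one pattern $p^v$ for each vertex $v$ of a complete graph. For each edge $e = uw$ there is a set of positions $I_e \subseteq \dom(p^u) \cap \dom(p^w)$, and $p^u$ and $p^w$ differ at every position of $I_e$. We say that $e$ is \emph{present} in a string $y$ if
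$$
y_i \in \{p^u_i, p^w_i\} \quad \text{for all } i \in I_e,
$$
and \emph{absent} otherwise.

A present edge is the trace mentioned in the Introduction. By Lemma~\ref{surround}(a), if three strings surround a common input and two of them match $p^u$ and $p^w$, then $uw$ is present in the third. The next lemma lets us test about $g^{2k}$ edges at a cost of only $O(g^{2k-1})$ in block sensitivity. We write $\bar{p}^v$ for the string obtained from $p^v$ by replacing each $*$ with $0$.

\begin{lemma}\label{gadget}
For a vertex set $V$ of size $2g^k$, there are a set of positions $I$, patterns $p^v$ on $I$, and sets $I_e$ as above, with the following properties.
\begin{enumerate}
\item[(i)] $|I_e| \leq k g^{k-1}$ and $|\dom(p^v)| \leq 2k g^{2k-1}$. At most $2k$ of the patterns are defined at any one position.
\item[(ii)] Each $\bar{p}^v$ has a nonzero entry, and every edge present in $\bar{p}^v$ contains $v$.
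\item[(iii)] If $z^1, \ldots, z^d$ surround $y$, and in each $z^j$ some edge is present that is absent from $y$, then $d \leq 2(k-1) g^{2k-1}$.
\end{enumerate}
\end{lemma}

We prove the lemma after deriving the theorem from it.

\begin{proof}[Proof of Theorem~\ref{alph}]
Set $m = g^{2k-1}$. An input $Y$ consists of $m$ rows $Y_1, \ldots, Y_m \in \Sigma^I$. For each vertex $v$, fix a position $i_v$ at which $\bar{p}^v$ is nonzero. For $r \in [m]$ and $v \in V$, say that the pair $(r, v)$ is
\begin{itemize}
\item \emph{armed}, if $Y_r$ matches $p^v$ and every other row has the letter $0$ at position $i_v$;
\item \emph{active}, if it is armed and every edge present in $Y_r$ contains $v$.
\end{itemize}
Define $f_g(Y) = 1$ if and only if some pair is active. Being armed means matching one fixed pattern, of size at most $(2k+1)m$. Also, for each $v$ at most one pair $(r, v)$ is armed, since its row is then the only one that is nonzero at $i_v$.

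\medskip\noindent\emph{The fractional packing.}
No pair is armed in the all-zero input. If we replace row $r$ of this input by $\bar{p}^v$, then $(r, v)$ becomes active, by (ii). This gives a sensitive block for each of the $2g^k m$ pairs. By (i), each position lies in at most $2k$ of these blocks. Giving each one weight $1/(2k)$ shows that $\fbs(f_g) \geq g^{3k-1}/k$.

\medskip\noindent\emph{The bound on $\bs_1$.}
Let $(r, v)$ be active in $Y$, and let $Z^1, \ldots, Z^d$ be witnesses for disjoint sensitive blocks. The pair is active in no $Z^j$. If it is not armed in $Z^j$, then $Z^j$ differs from $Y$ at one of at most $(2k+1)m$ fixed positions. So this happens for at most $(2k+1)m$ indices $j$.

For every other $j$, some edge not containing $v$ is present in $Z^j_r$. That edge is absent from $Y_r$, so by (iii) there are at most $2(k-1)m$ such indices. Hence $d \leq (4k-1)m$.

\medskip\noindent\emph{The bound on $\bs_0$.}
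Let $f_g(Y) = 0$, and again let $Z^1, \ldots, Z^d$ be witnesses for disjoint sensitive blocks. Assign to each $j$ a pair that is active in $Z^j$.

We claim that at most two different pairs from any one row are assigned. Suppose instead that $(r, u)$, $(r, w)$, $(r, v)$ are active in $Z^1, Z^2, Z^3$ respectively, with $u, w, v$ distinct. The rows $Z^1_r, Z^2_r, Z^3_r$ surround $Y_r$, and the first two match $p^u$ and $p^w$. By Lemma~\ref{surround}(a), the edge $uw$ is present in $Z^3_r$. It does not contain $v$, so $(r, v)$ is not active in $Z^3$. This proves the claim.

Consider a pair that is not armed in $Y$. There is a position where $Y$ violates the pattern for being armed, and every witness assigned this pair differs from $Y$ there. So the pair is assigned at most once. By the claim, such pairs account for at most $2m$ indices.

Now consider a pair $(r, v)$ that is armed in $Y$. It is not active, so some edge $e$ not containing $v$ is present in $Y_r$. Every witness assigned this pair must differ from $Y$ in row $r$ at a position of $I_e$. So the pair is assigned at most $k g^{k-1}$ times. At most $|V| = 2g^k$ pairs are armed, and together they account for at most $2km$ indices. Hence $d \leq (2k+2)m$.

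Both bounds are at most $4km$, as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{gadget}]
Since $|V|$ is even, the edges of the complete graph on $V$ can be partitioned into $2g^k - 1$ perfect matchings. Split each matching into $g^{k-1}$ sets of $g$ edges, which we call \emph{bundles}. There are fewer than $2g^{2k-1}$ bundles, and the edges within a bundle are vertex-disjoint.

Let $I$ be the set of ordered $k$-tuples $i = (e_1, \ldots, e_k)$ of distinct edges from a common bundle. Such a tuple involves $2k$ distinct vertices. For each $s \in [k]$, give the two letters of $A_s$ to the two endpoints of $e_s$, in either order. Let $p^v_i$ be the letter given to $v$, or $*$ if $v$ is not involved in $i$. Let $I_e$ be the set of tuples in which $e$ occurs. Thus $e$ is present in $y$ exactly when $y_i \in A_s$ for all $s$ and all tuples $i$ whose $s$th entry is $e$.

For (i), we have $|I_e| = k(g-1)(g-2) \cdots (g-k+1) \leq k g^{k-1}$. The set $\dom(p^v)$ is the union of the $I_e$ over the $2g^k - 1$ edges at $v$. Exactly $2k$ patterns are defined at each position.

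For (ii), fix $s$ with $0 \notin A_s$. If the $s$th entry of a tuple contains $v$, then $\bar{p}^v$ is nonzero at that tuple. Now let $e$ be an edge not containing $v$. Its bundle has $g - 1 \geq k$ other edges, and at most one of them contains $v$. So there is a tuple $i$ with $s$th entry $e$ that does not involve $v$. Then $\bar{p}^v_i = 0 \notin A_s$, and $e$ is absent from $\bar{p}^v$.

For (iii), choose for each $j$ an edge $e(j)$ that is present in $z^j$ and absent from $y$. Its absence from $y$ is shown by some position of $I_{e(j)}$, and any string in which it is present differs from $y$ at that position. Hence the edges $e(j)$ are distinct. Suppose that $k$ of them, say $e(1), \ldots, e(k)$, lie in one bundle. At the position $i = (e(1), \ldots, e(k))$ we then have $z^s_i \in A_s$ for all $s \in [k]$, contrary to Lemma~\ref{surround}(b). So each bundle holds at most $k - 1$ of the edges $e(j)$, and (iii) follows.
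\end{proof}

An active pair can be certified by the pattern for being armed together with one position per absent edge, so $C_1(f_g) = O(g^{2k})$. The functions $f_g$ therefore meet the first bound of Theorem~\ref{small} up to a constant factor.

\section{Improved Example for Monotone Block Sensitivity}\label{monosec}

We now return to Boolean functions. Recall that $\varphi = (1 + \sqrt{5})/2$.

\begin{theorem}\label{golden}
There is a sequence of total Boolean functions $f_0, f_1, \ldots$ with $\mbs(f_j) \rightarrow \infty$ and
$$
\fmbs(f_j) \geq \frac{\mbs(f_j)^{\varphi}}{232}.
$$
\end{theorem}

Monotone blocks protect a trace in a different way. If one block fills a set of positions with 1's, then no block disjoint from it can change anything in that set. All the other witnesses therefore see the same string there, and they cannot draw different conclusions from it. This holds however complicated the conclusion is, which allows us to use recursion.

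The objects of the recursion are functions that name which of many blocks has been applied. An \emph{$(M, b)$-selector} is a function $h$ from the subsets of a finite nonempty set $X$ to $[M] \cup \{\bot\}$ such that:
\begin{enumerate}
\item[(S1)] $h(\emptyset) = \bot$;
\item[(S2)] there are probability distributions $\mu_v$ on $h^{-1}(v)$, for $v \in [M]$, with
$$
\sum_{v \in [M]} \Pr_{B \sim \mu_v}[i \in B] \leq 1 \quad \text{for every } i \in X;
$$
\item[(S3)] $\mbs(h) \leq b$.
\end{enumerate}
Here $M$ and $b$ are positive integers.

\begin{lemma}\label{step}
If an $(M, b)$-selector exists, then so does an $(M^2 b,\, 8Mb)$-selector.
\end{lemma}

As before, we first show how the lemma gives the theorem.

\begin{proof}[Proof of Theorem~\ref{golden}]
On $X = \{1, 2\}$, let $h_0(\{1\}) = 1$ and $h_0(\{2\}) = 2$, with $h_0 = \bot$ on the other two subsets. This is a $(2, 2)$-selector. Lemma~\ref{step} then gives $(M_j, b_j)$-selectors $h_j$, where
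$$
M_0 = b_0 = 2, \qquad M_{j+1} = M_j^2 b_j, \qquad b_{j+1} = 8 M_j b_j.
$$
Let $f_j(x) = 1$ if and only if $h_j(x) \neq \bot$. By (S3), $\mbs(f_j) \leq b_j$. By (S1) and (S2), the weights $\sum_v \mu_v(B)$ form a fractional packing of monotone sensitive blocks for $\emptyset$. So $\fmbs(f_j) \geq M_j$.

Put $R_j = b_j^{\varphi}/M_j$. Since $\varphi - 1 = \varphi(2 - \varphi)$, we have
$$
R_{j+1} = 8^{\varphi}\, b_j^{\varphi - 1} M_j^{\varphi - 2} = 8^{\varphi} R_j^{2 - \varphi}.
$$
Now $R_0 = 2^{\varphi - 1} \leq 8^{\varphi^2}$. If $R_j \leq 8^{\varphi^2}$, then the identities $\varphi^2(2 - \varphi) = 1$ and $\varphi + 1 = \varphi^2$ give $R_{j+1} \leq 8^{\varphi + 1} = 8^{\varphi^2}$. Thus $R_j \leq 8^{\varphi^2} < 232$ for all $j$, which proves the inequality.

Finally, $M_j \rightarrow \infty$. Since $\fmbs(f) = O(\mbs(f)^2)$ for every total Boolean function~\cite{KLMY}, it follows that $\mbs(f_j) \rightarrow \infty$.
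\end{proof}

The construction below uses a grid in which one cell is full and the other cells of its row point to it. This layout resembles the pointer functions of~\cite{GPW}, and in particular the back pointers of~\cite{ABB+}. When $h$ simply recognizes singletons, each row is a directed version of the star function of~\cite{GSS}.

\begin{proof}[Proof of Lemma~\ref{step}]
Let $h$ be an $(M, b)$-selector on $X$. Fix an element $i_0 \in X$, and set $m = 2Mb$. The new ground set is $[m] \times [M] \times X$. We view a subset $Y$ of it as a grid with $m$ rows and $M$ columns, whose \emph{cells} are sets $Y_{r,v} \subseteq X$. Say that $(r, v)$ is
\begin{itemize}
\item \emph{armed}, if $Y_{r,v} = X$ and $i_0 \notin Y_{r',v}$ for all $r' \neq r$;
\item \emph{active}, if it is armed and $h(Y_{r,u}) = v$ for all $u \neq v$.
\end{itemize}
Each column has at most one armed pair. Each row has at most one active pair, since if $(r, v)$ and $(r, w)$ were both active with $v \neq w$, then $h(X)$ would equal both $v$ and $w$.

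Let $H(Y)$ be the active pair if there is exactly one, and $\bot$ otherwise. Our new selector $h'$ is obtained from $H$ by merging the values $(2s-1, v)$ and $(2s, v)$, for each $s \leq m/2$ and each $v$. It has $mM/2 = M^2 b$ values other than $\bot$. No pair is armed in the empty set, so (S1) holds.

\medskip\noindent\emph{Property (S2).}
Define a distribution $\nu_{r,v}$ as follows. Cell $(r, v)$ is $X$, the other cells of row $r$ are drawn independently from $\mu_v$, and all other rows are empty. In every outcome $(r, v)$ is active and no pair outside row $r$ is armed, so $H = (r, v)$.

An element $(r, u, i)$ can appear only under the distributions of row $r$. Its total probability under them is at most
$$
1 + \sum_{v \neq u} \Pr_{B \sim \mu_v}[i \in B] \leq 2.
$$
For the merged value $(s, v)$ we take the average of $\nu_{2s-1,v}$ and $\nu_{2s,v}$. This halves each total, and gives (S2).

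\medskip\noindent\emph{Property (S3).}
It suffices to show that $\mbs(H) \leq 8Mb$. Fix $Y$, and a family of blocks that are disjoint from $Y$ and from one another. Say that a block $D$ \emph{creates} a pair if that pair is active in $Y \cup D$ but not in $Y$, and \emph{destroys} it in the opposite case.

First, \emph{at most $m + Mb$ of the blocks destroy any given pair $(r, v)$.} Cell $(r, v)$ remains full when a block is added. So a destroying block must either add $i_0$ to one of the other $m - 1$ cells of the column, or change the value of $h$ on one of the other $M - 1$ cells of the row. At most one block can add $i_0$ to a given cell. At most $b$ blocks can change $h$ on a given cell, by (S3) for $h$.

Second, \emph{at most $2m + Mb$ of the blocks create a pair.} Assign to each such block one pair that it creates. Suppose that blocks $D, D', D''$ are assigned $(r, u)$, $(r, v)$, $(r, w)$, with $u, v, w$ distinct. Then $D$ contains every element missing from cell $(r, u)$, so $D'$ and $D''$ add nothing to that cell. It follows that $h(Y_{r,u})$ equals both $v$ and $w$, which is absurd. Hence at most two different pairs from each row are assigned.

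If an assigned pair is not armed in $Y$, the reason must be that its cell is not full, because a block cannot remove a copy of $i_0$. Every block creating the pair contains the missing elements, so the pair is assigned only once. Such pairs account for at most $2m$ blocks.

If an assigned pair $(r, v)$ is armed in $Y$, then $h(Y_{r,u}) \neq v$ for some $u \neq v$. Every block creating the pair changes the value of $h$ on this cell, so the pair is assigned at most $b$ times. At most $M$ pairs are armed, and they account for at most $Mb$ blocks. This proves the second statement.

Now suppose that every block in the family changes $H$.
\begin{itemize}
\item If no pair is active in $Y$, then every block creates a pair.
\item If exactly one pair is active, then every block destroys it or creates another.
\item If two or more pairs are active, fix two of them. Since $H(Y) = \bot$, every block leaves exactly one active pair, and so destroys at least one of the two.
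\end{itemize}
In each case the number of blocks is at most $3m + 2Mb = 8Mb$. This proves (S3), and with it Lemma~\ref{step} and Theorem~\ref{golden}.
\end{proof}

\section{Open Problems}

The main remaining question is whether $\fbs(f) = O(\bs(f)^{3/2})$ for total Boolean functions. A proof would have to use both that the alphabet has only two letters (by Theorem~\ref{alph}) and that blocks can change 1's to 0's (by Theorem~\ref{golden}). A counterexample would need 1-certificates or 0-certificates much larger than its block sensitivity on the side opposite its fractional packing, by Theorem~\ref{small}.

We also do not know the optimal exponents in the two settings treated here. Is the golden ratio optimal for the monotone measures? Is $8/5$ optimal over large alphabets, and does the answer depend on the number of letters?

\end{document}
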